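\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\MT}{\textsf{MaxT}}
\newcommand{\MM}{\textsf{MinR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1:}~}

\title{\bf Preemptive Resource Allocation without Slackness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a scheduling model for shared computing infrastructure, due to Sarpatwar, Schieber and Shachnai. Each job has a time window, a length, a weight and a resource requirement. Jobs may be preempted and migrated, and they may share a host as long as their requirements fit. For general windows, the main known guarantees assume \emph{slackness}: every job needs less than a quarter of its window. We remove this assumption for both objectives of the model.

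For \emph{throughput maximization} (\MT) we give a randomized $0.27$-approximation for all instances. The previous ratio was $\Omega(1/\log n)$, and it stayed below $1/8$ even with slackness. We also obtain the ratio $1-\eps$ once the number of hosts exceeds a polynomial in $1/\eps$. For \emph{resource minimization} (\MM) with any fixed number $d$ of resources, we give a $(\ln d+O(\ln\ln 3d))$-approximation for all instances. The previous ratio was $O(\log d\log^*T)$ for $T$ time slots, and required slackness. Our ratio for \MM\ matches the known hardness bound up to a constant factor.
\end{abstract}

\section{Introduction}
A host in a data center runs many virtual machines at once, and each of them can be suspended and resumed elsewhere. The operator must decide which requests to admit, or how many hosts to provide so that all requests finish on time. Sarpatwar, Schieber and Shachnai~\cite{SSS} proposed the following model for these decisions.

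There is a set $J$ of $n$ jobs, and time consists of the slots $[T]=\{1,\dots,T\}$. Job $j$ has a window $\chi_j=[r_j,d_j]$, a length $p_j$ and a resource requirement. It is \emph{completed} if it runs in $p_j$ distinct slots of $\chi_j$, on one host in each of them. The hosts are identical and have one unit of each resource. In every slot, the total requirement of the jobs on a host must not exceed its capacity.

In \emph{throughput maximization} (\MT) there are $m$ hosts and one resource. Job $j$ has a requirement $s_j\in(0,1]$ and a weight $w_j\ge0$, and the goal is to complete a set of jobs of maximum weight.

In \emph{resource minimization} (\MM) there are $d$ resources, and job $j$ requires a vector $\bar s_j\in[0,1]^d$. The goal is to complete all jobs on as few hosts as possible. The case $T=1$ is vector packing.

\subsection{Prior Work}
An instance has \emph{slackness} $\lambda$ if $p_j\le\lambda|\chi_j|$ for all $j$. For \MT, Sarpatwar et al.~\cite{SSS} obtain the ratio $\frac12-\lambda(\frac12+\frac1m)$ on laminar windows and $\frac18-\lambda(\frac12+\frac1m)$ on general windows. They also obtain a constant depending on $\lambda$ for all $\lambda<1$ in the first case, and for all $\lambda<\frac14$ in the second. For arbitrary weights without slackness their ratio is $\Omega(1/\log n)$. For \MM\ they assume $\lambda<\frac14$ and obtain $O(\log d\log^*T)$, which improves to $O(\log d)$ if all windows have length $\Omega(d^2\log d\log T)$. We know of no later improvement for general instances; see~\cite{KK26} for a recent account of migratory throughput problems.

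More is known in special cases of \MT. If all $s_j=1$, Megow and Zondervan~\cite{MZ} achieve the ratio $1/(2.542+\eps)$. For one host and a common window, Freund and Naor~\cite{FN} achieve $\frac13-\eps$. For one host and $p_j=|\chi_j|$, the problem is a case of unsplittable flow on a path, which has a PTAS~\cite{GMW}.

For vector packing with fixed $d$, Chekuri and Khanna~\cite{CK} gave an $O(\log d)$-approximation. Bansal, Caprara and Sviridenko~\cite{BCS} obtained the asymptotic ratio $\ln d+1+\eps$, and the additive constant was later improved~\cite{KMS}. Sandeep~\cite{San} proved that, for some $c>0$ and all sufficiently large fixed $d$, the ratio $c\log d$ is NP-hard to achieve. This lower bound carries over to \MM.

\subsection{Contributions and Techniques}
Our main result for \MT\ is a $0.27$-approximation with no assumption on the instance (Theorem~\ref{thm:main}). It combines three algorithms.

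The first achieves $1-\eps$ when all $s_j\le\delta m$, where $\delta=\eps^{O(1)}$ (Theorem~\ref{thm:small}). This covers every instance with at least $1/\delta$ hosts. As in the non-preemptive setting~\cite{CCKR}, we sample jobs from an LP solution and reject those that meet an overload. The difficulty is that a job may use an arbitrary subset of its window and cannot afford to lose any of it. We reshape the LP solution so that each job has a highly structured \emph{firm} part, and enough surplus to absorb losses elsewhere. In a suitable order of the jobs, three slots account for all earlier firm parts that meet a given window. Orders with few conflicts play a similar role in geometric packing~\cite{EHR}.

The second algorithm achieves $\frac{36}{61}-\eps$ for sufficiently small $\lambda$ (Theorem~\ref{thm:loose}). Its limit exceeds $0.59$, compared with the limits $\frac18$ and $\frac12$ in~\cite{SSS}. It merges consecutive slots to create many hosts.

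The third is a PTAS for the remaining jobs, which have large requirements and need a constant fraction of their windows (Theorem~\ref{thm:tight}). Using sunflowers, we show that in some near-optimal schedule each dyadic interval interacts with the rest through a bounded number of jobs. Dynamic programming then applies.

For \MM\ we obtain the ratio $\ln d+O(\ln\ln 3d)$ with no assumption on slackness or window length (Theorem~\ref{thm:minr}). Its leading term is that of~\cite{BCS} for a single slot. We start from the configuration LP of~\cite{SSS}, make its solution sparse, and apply the Lov\'asz Local Lemma. This avoids the union bound over time that causes the dependence on $T$.

We do not determine the best ratio for \MT\ on a fixed number of hosts, and the exponent in our running time is a large constant. On laminar instances with moderate $\lambda$, the bound of~\cite{SSS} can exceed $0.27$.

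\section{Preliminaries}
We assume that $1\le p_j\le|\chi_j|$, and write $\ell_j=|\chi_j|-p_j$ for the \emph{laxity} of $j$. Like the algorithms of~\cite{SSS}, ours work slot by slot, so polynomial time means polynomial in $T$ and the input length. For randomized algorithms for \MT, the ratio refers to the expected weight. We write $a^+=\max(a,0)$.

A \emph{fractional schedule} is an array $f_{jt}\in[0,1]$ with $f_{jt}=0$ for $t\notin\chi_j$. The following criterion comes from Horn's flow formulation~\cite{Horn}.

\begin{lemma}\label{lem:flow}
Let $\mu_j>0$ and $0\le q_j\le|\chi_j|$. A fractional schedule with $\sum_tf_{jt}=q_j$ for all $j$ and $\sum_j\mu_jf_{jt}\le L$ for all $t$ exists if and only if
\[
\sum_j\mu_j\bigl(q_j-|\chi_j\setminus U|\bigr)^+\le L|U|\qquad\text{for all }U\subseteq[T].
\]
If it exists, it can be found in polynomial time.
\end{lemma}
\begin{proof}
Use arcs of capacity $\mu_jq_j$ from a source to $j$, of capacity $\mu_j$ from $j$ to each $t\in\chi_j$, and of capacity $L$ from $t$ to a sink. The cheapest cut with exactly the slots $U$ on the source side has capacity $L|U|+\sum_j\mu_j\min(q_j,|\chi_j\setminus U|)$. Apply the max-flow min-cut theorem.
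\end{proof}

When there is one resource, we number the jobs so that $s_1\ge\dots\ge s_n$. The next lemma is a variant of the rounding of Shmoys and Tardos~\cite{ST}.

\begin{lemma}\label{lem:round}
Let $f$ be a fractional schedule with $\sum_tf_{jt}\ge p_j$ for all $j$ in a set $S$. In polynomial time we can find sets $S_t\subseteq\{j\in S:t\in\chi_j\}$ such that each $j\in S$ lies in $p_j$ of them and, for every $t$ and every non-increasing $\varphi:[n]\to\mathbb R_{\ge0}$,
\[
\sum_{j\in S_t}\varphi(j)\le\sum_j\varphi(j)f_{jt}+\varphi(1).
\]
\end{lemma}
\begin{proof}
For each $t$ build a path $(1,t),\dots,(n,t)$ that continues to a sink. The arc leaving $(k,t)$ has capacity $\lceil\sum_{j\le k}f_{jt}\rceil$. Job $j\in S$ has supply $p_j$ and a unit arc to $(j,t)$ for each $t\in\chi_j$. Scaling down the rows of $f$ gives a feasible flow, so there is an integral one. It defines sets with $|S_t\cap[k]|\le\sum_{j\le k}f_{jt}+1$. Multiply by $\varphi(k)-\varphi(k+1)$, where $\varphi(n+1)=0$, and sum over $k$.
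\end{proof}

A \emph{pattern} is a vector $C\in\mathbb Z_{\ge0}^n$ with $\sum_js_jC_j\le1$. For $v\in\mathbb R_{\ge0}^n$, let $\lin(v)$ be the minimum of $\sum_Cz_C$ subject to $z\ge0$ and $\sum_Cz_CC\ge v$. Note that $\sum_js_jv_j\le\lin(v)$. The algorithm of Karmarkar and Karp~\cite{KK82} packs a set with indicator vector $v$ into $\lin(v)+O(\log^2(\lin(v)+2))$ unit bins in polynomial time.

\begin{lemma}\label{lem:dom}
If $u,v\in\mathbb R^n_{\ge0}$, $c\ge0$ and $\sum_{j\le k}u_j\le\sum_{j\le k}v_j+c$ for all $k$, then $\lin(u)\le\lin(v)+c$.
\end{lemma}
\begin{proof}
Adding $c$ to $v_1$ raises $\lin(v)$ by at most $c$, so assume $c=0$. Matching greedily gives numbers $a_{ij}\ge0$, for $i\le j$, with $\sum_ia_{ij}=u_j$ and $\sum_ja_{ij}\le v_i$. In an optimal cover of $v$, replace each copy of $i$ by $j$ with probability $a_{ij}/v_i$, and delete it with the remaining probability. Patterns remain patterns, and the expected cover is at least $u$.
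\end{proof}

\section{Throughput Maximization}
We treat small requirements in Section~\ref{sec:small}, loose jobs in Section~\ref{sec:loose}, and large tight jobs in Section~\ref{sec:tight}. Section~\ref{sec:general} combines the three cases.

\subsection{Small Requirements}\label{sec:small}
Fix $\eps\in(0,\frac1{10}]$ and put $\gamma=\eps^3$, $\zeta=\eps^7$ and $\delta=c\zeta^{11}$, where $c>0$ is a sufficiently small absolute constant. In this subsection all $s_j\le\delta m$. We use the following relaxation, in which $x_{jt}=0$ for $t\notin\chi_j$.
\[
\begin{array}{llll}
\text{\bf LP:}&\text{Maximize}&\sum_jw_jy_j\\
&\text{Subject to:}&\sum_tx_{jt}=p_jy_j&\forall j\\
&&0\le x_{jt}\le y_j\le1&\forall j,t\\
&&\lin(x_{1t},\dots,x_{nt})\le m&\forall t
\end{array}
\]
Write the last constraint with pattern variables. The dual then has polynomially many variables, and its exponentially many constraints read $\sum_jC_ja_{jt}\le b_t$. The variable $b_t$ occurs elsewhere only in the objective, whose terms are all nonnegative. A knapsack FPTAS either finds a violated constraint, or certifies that dividing each $b_t$ by $1-\eps$ gives feasibility. The ellipsoid method with approximate separation~\cite{KK82,FGMS} therefore yields a solution $(x,y)$ within a factor $1-\eps$ of the optimum.

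Discard the jobs with $y_j=0$. Put $f_{jt}=x_{jt}/y_j$ and $\mu_j=y_js_j$, so that $\sum_tf_{jt}=p_j$ and $\sum_j\mu_jf_{jt}\le m$. We first reshape $f$.

\begin{lemma}\label{lem:shape}
In polynomial time we can find a bijection $\pi:[T]\to[T]$, thresholds $\theta_j$ and a fractional schedule $F$ with the following properties, where $\Phi_j=\{t\in\chi_j:\pi(t)\le\theta_j\}$ is the \emph{firm set} of $j$.
\begin{enumerate}
\item[(a)] $F_{jt}=1$ for all $t\in\Phi_j$.
\item[(b)] $\sum_j\mu_j(F_{jt}-f_{jt})^+\le7\gamma m$ for all $t$. In particular, $\sum_j\mu_jF_{jt}\le2m$.
\item[(c)] $\sum_tF_{jt}\ge p_j+\frac{\gamma^2}2\sum_{t\notin\Phi_j}F_{jt}$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{Creating surplus}
Let $b_j=\min(p_j,\ell_j)$ and $q_j=p_j+b_j/2$. We claim that there is a fractional schedule $g$ with $\sum_tg_{jt}=q_j$ and $\sum_j\mu_jg_{jt}\le5m$. Laxity reductions of this kind appear in machine minimization~\cite{CMS,IMPS}.

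Fix $U\subseteq[T]$. Let each $u\in U$ in turn claim the nearest integer to its right that is outside $U$ and unclaimed. Repeat this afresh to the left. Let $U'$ consist of $U$ and all claimed slots, so that $|U'|\le3|U|$.

Suppose $\chi_j$ contains a slot $z\notin U'$. Each $u\in\chi_j\cap U$ made a claim strictly between $u$ and $z$, and these claims are distinct. Hence $|\chi_j\cap U'|\ge2|\chi_j\cap U|$, and
\[
q_j-|\chi_j\setminus U|\le|\chi_j\cap U|-\tfrac12\ell_j\le\tfrac12\bigl(|\chi_j\cap U'|-\ell_j\bigr)=\tfrac12\bigl(p_j-|\chi_j\setminus U'|\bigr).
\]
If instead $\chi_j\subseteq U'$, then $q_j\le\frac32p_j=\frac32(p_j-|\chi_j\setminus U'|)$. Lemma~\ref{lem:flow}, applied to $f$ and $U'$, now gives $\sum_j\mu_j(q_j-|\chi_j\setminus U|)^+\le\frac32m|U'|\le5m|U|$. The same lemma yields $g$.

\step{Ranking the slots}
For a nonempty set $U$ of slots, let $A(U)=\{j:\ell_j\le\gamma|\chi_j\cap U|\}$. Every $j\in A(U)$ satisfies $\sum_{t\in U}f_{jt}\ge|\chi_j\cap U|-\ell_j\ge\ell_j/(2\gamma)$. Therefore
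\[
\sum_{t\in U}\ \sum_{j\in A(U):\,t\in\chi_j}\mu_j(1-f_{jt})\le\sum_{j\in A(U)}\mu_j\ell_j\le2\gamma m|U|,
\]
and for some $t\in U$ the inner sum is at most $2\gamma m$. Starting from $U=[T]$, repeatedly remove such a slot, and let $\pi(t)$ be the step at which $t$ is removed. The set $A(U)$ only shrinks. Let $\theta_j$ be the last step at whose start $j\in A(U)$, or $0$ if there is none. Then $|\chi_j\setminus\Phi_j|\le\ell_j/\gamma$ for all $j$, and $\sum_{j:\,t\in\Phi_j}\mu_j(1-f_{jt})\le2\gamma m$ for all $t$.

\step{Defining $F$}
Put $F_{jt}=1$ for $t\in\Phi_j$, and $F_{jt}=(1-\gamma)f_{jt}+\gamma g_{jt}$ otherwise. Then (a) holds, and the sum in (b) is at most $2\gamma m+5\gamma m$. Moreover, $\sum_tF_{jt}\ge p_j+\gamma b_j/2$, while $\sum_{t\notin\Phi_j}F_{jt}\le\min(\ell_j/\gamma,2p_j)\le b_j/\gamma$. This proves (c).
\end{proof}

Let $\prec$ order the jobs by non-decreasing $\min_{t\in\chi_j}\pi(t)$, with ties broken arbitrarily.

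\begin{lemma}\label{lem:three}
For each $j$, the jobs $k\prec j$ with $\Phi_k\cap\chi_j\ne\emptyset$ have $\sum_k\mu_k\le6m$.
\end{lemma}
\begin{proof}
Let $t_0$ minimize $\pi$ on $\chi_j$. Let $t_-$ and $t_+$ be the nearest slots to the left and right of $\chi_j$ with rank below $\pi(t_0)$, if they exist. Suppose $k\prec j$ and $t\in\Phi_k\cap\chi_j$. The interval $\chi_k$ meets $\chi_j$ and contains a slot of rank at most $\pi(t_0)$. Hence it contains some $u\in\{t_-,t_0,t_+\}$. Since $\pi(u)\le\pi(t_0)\le\pi(t)\le\theta_k$, we have $u\in\Phi_k$ and $F_{ku}=1$. By Lemma~\ref{lem:shape}(b), each of the three slots accounts for at most $2m$.
\end{proof}

\begin{lemma}\label{lem:box}
Consider finitely many points in $\mathbb R^4$ with weights in $[0,\delta m]$. Sample them independently, so that the expected sampled weight is at most $6m$. With probability at least $1-\zeta$, no axis-parallel box has sampled weight more than $\zeta m$ above its expectation.
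\end{lemma}
\begin{proof}
Sort the points by each coordinate, breaking ties arbitrarily. Cut each of the four lists into $O(1/\zeta)$ consecutive groups of expected weight at most $\zeta m/16$. The points in a box form an intersection of four intervals, one from each list. Extending each interval to a union of groups adds at most $\zeta m/2$ to the expected weight. There are $O(\zeta^{-8})$ extended sets, and the weight of each has variance at most $6\delta m^2$. By Chebyshev's inequality, the probability that one of them exceeds its expectation by $\zeta m/2$ is $O(\delta\zeta^{-10})$. This is at most $\zeta$ for small $c$.
\end{proof}

We measure the load of a slot by several \emph{tests}. These are the function $\varphi_0(j)=s_j$ and, for each $k$ with $s_k>\eps$, the function $\varphi_k$ that equals $\eps$ on $[k]$ and $0$ elsewhere. Every test is non-increasing and satisfies $\varphi(j)\le s_j$. The algorithm is as follows.

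\begin{enumerate}
\item Put each job $j$ in a set $R$ independently with probability $(1-2\eps)y_j$. Call a set $Q$ of jobs \emph{overloaded at $t$} if, for some test $\varphi$, the sum $\sum_{k\in Q\cap R}\varphi(k)F_{kt}$ exceeds its expectation by more than $\zeta m$.
\item Each job $j$ gives up the slots $t\notin\Phi_j$ at which $\{k\ne j:t\notin\Phi_k\}$ is overloaded.
\item Job $j$ \emph{fails} if the values $F_{jt}$ on its remaining slots sum to less than $p_j$, or if $\{k\prec j:t\in\Phi_k\}$ is overloaded at some $t\in\chi_j$. Let $S$ be the set of jobs in $R$ that do not fail.
\item Restrict $F$ to $S$ and to the remaining slots of each job. Apply Lemma~\ref{lem:round}, and pack each resulting set $S_t$ on the $m$ hosts.
\end{enumerate}

\begin{theorem}\label{thm:small}
If all $s_j\le\delta m$, and in particular if $m\ge1/\delta$, the algorithm returns a feasible schedule whose expected weight is at least $1-8\eps$ times the optimum of the LP.
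\end{theorem}
\begin{proof}
\step{Weight}
Whether $j$ fails is independent of whether $j\in R$. We bound the probabilities of the two kinds of failure.

Fix $t\notin\Phi_j$. Represent each job $k\ne j$ with $t\notin\Phi_k$ by the point $(k,0,0,0)$. Apply Lemma~\ref{lem:box} once with the weights $s_kF_{kt}$, and once with the weights $\eps F_{kt}$ on the jobs with $s_k>\eps$. This covers all tests, so $j$ gives up $t$ with probability at most $2\zeta$. By Lemma~\ref{lem:shape}(c) and Markov's inequality, the first kind of failure has probability at most $4\zeta/\gamma^2=4\eps$.

For the second kind, only the jobs in Lemma~\ref{lem:three} matter. Represent job $k$ by $(r_k,d_k,\theta_k,k)$. The condition $t\in\Phi_k$ reads $r_k\le t\le d_k$ and $\theta_k\ge\pi(t)$. Together with an upper bound on $k$, it defines a box. Two applications of Lemma~\ref{lem:box}, with the weights $s_k$ and with the weight $\eps$ on the jobs with $s_k>\eps$, thus cover all tests and all $t\in\chi_j$ at once. The second kind of failure has probability at most $2\zeta\le\eps$.

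Hence $\Pr[j\in S]\ge(1-2\eps)(1-5\eps)y_j$. Together with the factor $1-\eps$ lost in solving the LP, this gives the stated weight.

\step{Feasibility}
Fix $t$ and a test $\varphi$. Among the jobs of $S$ for which $t$ is firm, consider the last in the order $\prec$. It did not fail, so the load of these jobs exceeds the expected load of $\{k:t\in\Phi_k\}$ by at most $(\zeta+\delta)m$. Likewise, if some job $j\in S$ with $t\notin\Phi_j$ keeps $t$, the load of $\{k:t\notin\Phi_k\}$ exceeds its expectation by at most $(\zeta+\delta)m$. Lemmas~\ref{lem:round} and~\ref{lem:shape}(b), with $7\gamma+2\zeta+3\delta\le\eps^2$, now give
\begin{equation}\label{eq:test}
\sum_{j\in S_t}\varphi(j)\le(1-2\eps)\sum_j\varphi(j)x_{jt}+\eps^2m.
\end{equation}

Let $u$ be the indicator vector of $\{j\in S_t:s_j>\eps\}$. Lemma~\ref{lem:dom} and~\eqref{eq:test} for the tests $\varphi_k$ yield $\lin(u)\le(1-2\eps)m+\eps m=(1-\eps)m$. If $u\neq0$, then $m>\eps/\delta$. The additive error of the Karmarkar--Karp algorithm is then below $\eps m$, so it packs these jobs on $m$ hosts. Add the other jobs of $S_t$ by First Fit. If one did not fit, every host would have load above $1-\eps$, contradicting~\eqref{eq:test} for $\varphi_0$.
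\end{proof}

\subsection{Loose Jobs}\label{sec:loose}
Let $h_j=1/\lfloor1/s_j\rfloor$ be the harmonic weight of $j$, as in~\cite{LL}. Patterns made of copies of a single job show that $\lin(v)\le\sum_jh_jv_j$.

Jobs that fit on one host have total harmonic weight at most $\frac{61}{36}$. To see this, note that $h_j\le(1+\frac1k)s_j$ whenever $s_j\le\frac1k$ for an integer $k$. If no requirement exceeds $\frac12$, the total is at most $\frac32$. If one does and no other exceeds $\frac13$, the total is at most $1+\frac43\cdot\frac12$. Otherwise it is at most $1+\frac12+\frac76\cdot\frac16=\frac{61}{36}$.

\begin{theorem}\label{thm:loose}
For every $\eps>0$ there is $\lambda>0$ such that {\em\MT} has a randomized polynomial-time $(\frac{36}{61}-\eps)$-approximation on instances with slackness $\lambda$.
\end{theorem}
\begin{proof}
Take $\eps$ and $\delta$ as in Section~\ref{sec:small}, and put $K=\lceil1/\delta\rceil$ and $\lambda=\eps/(6K)$. Cut time into blocks of $K$ consecutive slots. Form a new instance with $Km$ hosts, whose slots are the blocks. Job $j$ keeps its length, and its window $\chi'_j$ consists of the blocks inside $\chi_j$. Note that $|\chi'_j|\ge|\chi_j|/K-2\ge p_j$.

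Identify the $Km$ hosts of a block with its pairs of an original slot and an original host. Any schedule for the new instance then becomes a schedule for the original one. Theorem~\ref{thm:small} applies to the new instance, so it remains to bound its LP optimum.

Let $O$ be an optimal set of jobs for the original instance, and let $y=(1-\eps)\frac{36}{61}$. We verify the condition of Lemma~\ref{lem:flow} in the new instance for the jobs of $O$, with $\mu_j=yh_j$, $q_j=p_j$ and $L=Km$. Fix a set $U$ of blocks, and let $O_U=\{j\in O:|\chi'_j\setminus U|<p_j\}$. For $j\in O_U$, at most $K(p_j+2)\le\frac\eps2|\chi_j|$ slots of $\chi_j$ lie outside the blocks of $U$.

Let $W$ be the union of the windows of $O_U$. A minimal subfamily covering $W$ covers each slot at most twice, so $(1-\eps)|W|\le K|U|$. The jobs of $O_U$ run inside $W$ in the optimal schedule. Hence
\[
\sum_{j\in O_U}\mu_jp_j\le y\cdot\tfrac{61}{36}\,m|W|\le Km|U|.
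\]
Let $f$ be given by Lemma~\ref{lem:flow}. Setting $y_j=y$ and $x_{jt}=yf_{jt}$ for $j\in O$ gives an LP solution of value $y\cdot\OPT$. Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Large Tight Jobs}\label{sec:tight}
Fix $\delta,\lambda,\eps\in(0,1)$. In this subsection all jobs have $s_j>\delta m$ and $p_j>\lambda|\chi_j|$. At most $\kappa=\lceil1/\delta\rceil$ jobs can then run in one slot.

We first shift the time axis, as in~\cite{Arora}. Assume that $T$ is a power of two, and move all windows by some $\tau\in\{0,\dots,T-1\}$. The dyadic intervals of $[2T]$ form a binary tree, and we call them \emph{nodes}. The \emph{home} $H_j$ of a job is the smallest node containing its window.

Discard $j$ if $|H_j|>2|\chi_j|/\eps$. This happens for at most an $\eps$ fraction of the shifts, since $\chi_j$ must then cross a boundary between nodes whose length is the power of two in $[|\chi_j|/\eps,2|\chi_j|/\eps)$. Trying all shifts, we lose at most $\eps\cdot\OPT$ and may assume that
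\[
|H_j|\le Bp_j\quad\text{for all }j,\qquad\text{where }B=\lceil2/(\eps\lambda)\rceil.
\]

We consider schedules that run each completed job in exactly $p_j$ slots, and run no other job. Job $j$ is \emph{active} at a node $I$ if $I\subseteq H_j$ and $j$ runs in some slot of $I$. The \emph{width} of a schedule is the largest number of jobs active at one node.

\begin{lemma}\label{lem:dp}
A maximum-weight schedule of width at most $N$ can be found in polynomial time for every fixed $N$.
\end{lemma}
\begin{proof}
A state consists of a node $I$ and a list of at most $N$ pairs $(j,a_j)$, with $H_j\supsetneq I$ and $1\le a_j\le|I|$. It requires each listed job to run in exactly $a_j$ slots of $I\cap\chi_j$. Its value is the largest weight of jobs with homes inside $I$ that can be completed alongside them, with width at most $N$ inside $I$.

To evaluate a state, guess the completed jobs with home $I$ and add them to the list with $a_j=p_j$, keeping the list size at most $N$. If $I$ is a single slot, check that all $a_j=1$, that the slot lies in all listed windows, and that the listed jobs fit on $m$ hosts. Otherwise try all ways of splitting each $a_j$ between the two children, omitting zero amounts. There are $(nT)^{O(N)}$ states and transitions. The root with the empty list gives the answer.
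\end{proof}

In the rest of this subsection, hidden constants depend only on $\kappa$ and $B$.

\begin{lemma}\label{lem:halve}
Let $N$ be a sufficiently large power of two. For every schedule of width at most $N$, there is a schedule of width at most $N/2$ that retains a $1-O(N^{-1/(20\kappa^2)})$ fraction of its weight.
\end{lemma}
\begin{proof}
We delete a few jobs at random, and use the freed slots to move work out of nodes that lie below many homes. Only the jobs of the given schedule are considered. Let $S_t$ be the set running in slot $t$, and let $A(I)$ be the set active at $I$.

\step{Step 1 (few slots are deep)}
Put $\Gamma=B\kappa$. For every node $I$,
\begin{equation}\label{eq:homes}
\sum_{j:\,H_j\subseteq I}|H_j|\le B\sum_{j:\,H_j\subseteq I}p_j\le\Gamma|I|.
\end{equation}
In particular, at most $\Gamma$ jobs share a home. For nodes $I'\subseteq I$, let $\nu(I',I)$ be the number of jobs with $I'\subseteq H_j\subseteq I$. We claim that, for each integer $h\ge0$, at most $2^{-h}|I|$ slots $t\in I$ have $\nu(\{t\},I)>3\Gamma h$.

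This is the usual John--Nirenberg argument. The case $h=0$ is trivial. For $h\ge1$, consider the maximal nodes $I'\subseteq I$ with $\nu(I',I)>2\Gamma$. By~\eqref{eq:homes} they cover at most half of $I$, and by maximality each has $\nu(I',I)\le3\Gamma$. A slot counted in the claim lies in such an $I'$ and has $\nu(\{t\},I')>3\Gamma(h-1)$. The claim follows by induction.

Put $L=3\Gamma(\kappa+2)\log_2N$. Call $t$ \emph{deep for $k$} if $t\in H_k$ and $\nu(\{t\},H_k)>L$. At most $Bp_kN^{-\kappa-2}$ slots are deep for $k$.

\step{Step 2 (rooms)}
For a job $k$, take the first $\lceil p_k/3\rceil$ slots in which it runs, and remove those that are deep for $k$. The remaining set $Q^0$ has at least $p_k/4$ slots. Choose an inclusion-maximal set $P\ni k$ of jobs for which
\[
Q=\{t\in Q^0:P\subseteq S_t\}\quad\text{satisfies}\quad|Q|\ge N^{-|P|}|Q^0|.
\]
Then $|P|\le\kappa$, and each job outside $P$ runs in fewer than $|Q|/N$ slots of $Q$. We call $(P,Q)$ the \emph{left room} of $k$. Its \emph{right room} is defined in the same way from its last $\lceil p_k/3\rceil$ slots.

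Put $\rho=N^{1/(10\kappa)}$. Delete each job independently with probability $\rho^{-1/\kappa}$, and let $D$ be the set of deleted jobs. A slot $t$ of a room $(P,Q)$ is \emph{clear} if $S_t\setminus P\subseteq D$. This has probability at least $1/\rho$. Two slots are clear independently unless they share a job outside $P$, so the number of clear slots has variance at most $\kappa|Q|^2/N$. Call the room \emph{good} if it has at least $|Q|/(2\rho)$ clear slots. By Chebyshev's inequality, it fails to be good with probability at most $4\kappa\rho^2/N$.

A room $(P,Q)$ of $k$ \emph{suits} a job $i$ if it is good and
\[
H_k\subseteq H_i,\qquad Q\subseteq\chi_i,\qquad i\notin P,\qquad(P\setminus D)\cup\{i\}\text{ fits on $m$ hosts}.
\]

\step{Step 3 (moving work)}
Consider each unit of work $(i,t)$ with $i\in S_t\setminus D$. Suppose that $t$ is deep for some job $k$ that has a room suiting $i$. Choose such a $k$ with the largest home, and send the unit to that room. All other units stay in place.

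A good room of $k$ has at least $p_k/(8\rho N^\kappa)$ clear slots, and receives at most $\kappa Bp_kN^{-\kappa-2}$ units. The first number is at least $2\kappa$ times the second, and each slot belongs to at most $2\kappa$ rooms. By Hall's theorem, we can place all sent units in distinct slots, each clear in the room of its unit. A slot that receives a unit of $i$ did not contain $i$ before, and now contains a subset of $(P\setminus D)\cup\{i\}$. So the new schedule is feasible and completes all jobs outside $D$. Let $A'(I)$ denote its active sets.

Call $i\in A(I)$ \emph{evicted from $I$} if it is suited by a room of a job $k$ with $I\subseteq H_k$ and $\nu(I,H_k)>L$. In this case $H_k\supsetneq I$, and all slots of $I$ are deep for $k$. So if $i\notin D$, each of its units in $I$ is sent to a room of a job whose home strictly contains $I$. Let $X(I)$ be the set of jobs in $A(I)$ that are not evicted from $I$. We claim that
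\begin{equation}\label{eq:active}
A'(I)\subseteq X(I)\cup\bigcup_{k:\ I\subseteq H_k,\ \nu(I,H_k)\le L}X(H_k).
\end{equation}

Take $i\in A'(I)$ and one of its units that now lies in $I$. If the unit was not moved, or was sent to a room of a job with home inside $I$, then it started in $I$, and $i\in X(I)$. Otherwise it was sent to a room of a job $k$ with $H_k\supsetneq I$. It then started in $H_k$, and $i\in X(H_k)$. Its new slot is not deep for $k$, so $\nu(I,H_k)\le L$. This proves~\eqref{eq:active}. The union there has at most $L$ terms, and its index set does not depend on $D$.

\step{Step 4 (most jobs are evicted)}
We show that $\E|X(I)|=O(N/\rho)$ for every node $I$. The homes of the jobs in $A(I)$ are nested. List these jobs by non-decreasing home, and let $g=\Gamma\lceil\log_2(3B)\rceil$. If $k$ precedes $i$ by at least $g$ positions, then $|H_i|\ge3B|H_k|$, and so $p_i\ge3|H_k|$.

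Set aside the first $L\ge g$ jobs. Each remaining job $k$ has $\nu(I,H_k)>L$ and $p_k\ge3|I|$. It therefore runs in at least $p_k/3$ slots to the left of $I$, or in at least $p_k/3$ slots to the right. We treat the jobs of the first kind; the others are symmetric. The left room $(P_k,Q_k)$ of such a job lies to the left of $I$. If $k$ precedes $i$ by at least $g$ positions, then $\chi_i$ meets $I$ and extends at least $|H_k|$ slots to its left. Hence $Q_k\subseteq\chi_i$.

Let $r=\lceil\rho^4\rceil$. By the sunflower lemma~\cite{ER}, any list of more than $(\kappa+1)!\,r^{\kappa+1}$ sets of size at most $\kappa$ has $r$ members whose pairwise intersections all equal one set $Y$. (Pad the sets to size $\kappa+1$ with distinct dummy elements.) Apply this repeatedly to the sets $P_k$. It partitions all but $O(N^{4/5})$ of our jobs into sunflowers of $r$ jobs each.

In a sunflower with core $Y$, set aside its first $\lceil\rho^2\rceil+g$ jobs, and the at most $\kappa$ jobs that belong to $Y$. Let $i$ be any other member. At least $\rho^2$ members $k$ precede $i$ by $g$ or more positions. Their sets $P_k\setminus Y$ are disjoint, so one of these sets lies in $D$, except with probability $(1-1/\rho)^{\rho^2}\le e^{-\rho}$. All rooms of the sunflower are good, except with probability $O(\rho^6/N)=O(1/\rho)$.

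Suppose both events occur, and let $P_k\setminus Y\subseteq D$. Since $i\in P_i\setminus Y$, we have $i\notin P_k$. Also $(P_k\setminus D)\cup\{i\}\subseteq P_i$, and $P_i$ fits on $m$ hosts. So this room suits $i$, and $i$ is evicted. Counting also the jobs set aside, we get
\[
\E|X(I)|=O\bigl(L+N^{4/5}+N/\rho^2+N/\rho\bigr)=O(N/\rho).
\]

\step{Step 5 (final deletions)}
By~\eqref{eq:active}, $\E|A'(I)|=O(N\log N/\rho)$ for every node $I$. Delete also every job $j$ with $|A'(H_j)|>N/2$. By Markov's inequality, each job is deleted with total probability at most $\rho^{-1/\kappa}+O(\log N/\rho)=O(N^{-1/(20\kappa^2)})$. Some outcome therefore retains the stated weight.

Among the surviving jobs active at a node, let $j$ have the smallest home. All of them belong to $A'(H_j)$, so there are at most $N/2$ of them.
\end{proof}

\begin{theorem}\label{thm:tight}
For fixed $\delta,\lambda>0$, {\em\MT} has a deterministic PTAS on instances in which all jobs have $s_j>\delta m$ and $p_j>\lambda|\chi_j|$.
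\end{theorem}
\begin{proof}
An optimal schedule has width at most $n$. Starting from a power of two that is at least $n$, apply Lemma~\ref{lem:halve} until the bound on the width is a constant $N_0$. The losses form a geometric series with sum $O(N_0^{-1/(20\kappa^2)})$. This is at most $\eps$ for a suitable $N_0=N_0(\eps,\delta,\lambda)$. Lemma~\ref{lem:dp}, applied for every shift, finds a schedule of weight at least $(1-2\eps)\OPT$.
\end{proof}

\subsection{The General Case}\label{sec:general}
\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, {\em\MT} has a randomized polynomial-time $(\frac{36}{133}-\eps)$-approximation on all instances. In particular, it has a $0.27$-approximation.
\end{theorem}
\begin{proof}
Take $\delta$ from Section~\ref{sec:small} and $\lambda$ from Theorem~\ref{thm:loose}. Let $J_1$ be the jobs with $s_j\le\delta m$, let $J_2$ be the other jobs with $p_j\le\lambda|\chi_j|$, and let $J_3$ be the rest. Their optima satisfy $\OPT\le\OPT_1+\OPT_2+\OPT_3$. Apply Theorems~\ref{thm:small}, \ref{thm:loose} and~\ref{thm:tight} to the three sets, and return the best schedule. Up to a factor $1-O(\eps)$, its expected weight is at least
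\[
\max\bigl(\OPT_1,\tfrac{36}{61}\OPT_2,\OPT_3\bigr)\ge\frac{\OPT}{1+\frac{61}{36}+1}=\frac{36}{133}\OPT.
\]
Rescale $\eps$, and note that $\frac{36}{133}>0.27$.
\end{proof}

\section{Resource Minimization}
We now consider \MM\ with a fixed number $d$ of resources. Call a job \emph{heavy} if $\|\bar s_j\|_1>\frac12$, and \emph{light} otherwise. A host holds at most $2d$ heavy jobs at a time, which limits the dependencies in a random rounding. Light jobs can be rounded with a small additive error. Nothing in this section uses that the sets $\chi_j$ are intervals.

\subsection{Configuration LP}
A \emph{configuration} for slot $t$ is a set $C$ of jobs whose windows contain $t$ and which fit on one host. We use the relaxation of~\cite{SSS}.
\[
\begin{array}{lll}
\text{Minimize}&m\\
\text{Subject to:}&\sum_Cz_{C,t}\le m&\forall t\\
&x_{jt}:=\sum_{C\ni j}z_{C,t}\le1&\forall j,t\\
&\sum_tx_{jt}\ge p_j&\forall j\\
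&z\ge0
\end{array}
\]
For fixed $d$ and $\xi\in(0,1)$, a solution within a factor $1+\xi$ of the optimum can be found in polynomial time~\cite[Theorem~7]{SSS}. Let $m'$ be its value and put $M=\lceil m'/(1+\xi)\rceil$. Then $M\le\OPT$ and $m'\le(1+\xi)M$.

\subsection{The Algorithm}
For a sufficiently large absolute constant $c_0$, put
\[
\alpha=\ln d+10\ln\ln3d+c_0,\qquad\eta=\frac{\ln\alpha}{\alpha},\qquad\xi=\frac\eta3,\qquad k=\Bigl\lceil\frac{\alpha}{1-6\eta}\Bigr\rceil.
\]
Thus $k=\ln d+O(\ln\ln3d)$.

We split the demand of each heavy job $j$ into \emph{groups}. A group consists of a set $G\subseteq\chi_j$ and an integer \emph{quota} $q\ge1$. Its \emph{mass} is $\mu=\sum_{t\in G}x_{jt}$. Each slot with $x_{jt}\ge1-5\eta$ forms a \emph{forced} group with quota $1$.

Let $p'$ be $p_j$ minus the number of forced groups. If $p'\le0$, no more groups are needed. Otherwise the remaining slots have mass at least $p'$. If their mass is below $1/\eta$, they form one group with quota $p'$. If not, we partition them greedily into groups with $1/\eta\le\mu\le2/\eta+1$, and give each the quota $\lceil\mu\rceil$.

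The groups of $j$ are disjoint, and their quotas sum to at least $p_j$. So it suffices to run $j$ in $q$ slots of each group. Every unforced group satisfies
\begin{equation}\label{eq:group}
1\le\mu\le\alpha-1,\qquad q\le\alpha,\qquad q\le(1+\eta)\mu.
\end{equation}

\begin{enumerate}
\item Create $M$ \emph{bins} for each slot $t$. In each of them, give configuration $C$ the weight $(1-2\xi)z_{C,t}/M$. The total weight in a bin is at most $1-\xi$. Define the \emph{coverage} $c_{jt}$ as the total weight, over the bins of $t$, of the configurations containing $j$.
\item Use Lemma~\ref{lem:sparse} to round all weights to multiples of $1/N$, where $N=O(\alpha^4)$. Preserve, up to an additive $\xi$, the total weight of each bin, each $c_{jt}$ with $j$ heavy, and $\sum_{t\in G}c_{jt}$ for each group $G$ of each heavy job $j$.
\item Each bin draws $k$ configurations independently, with the weights as probabilities and the empty configuration taking the remainder. Run the heavy jobs of each draw on a separate host, keeping one copy of each job per slot. While some group misses its quota, redraw the bins on which it depends.
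\item Use Lemma~\ref{lem:light} to schedule the light jobs on $16M$ further hosts.
\end{enumerate}

\subsection{Analysis}
We use the constructive Local Lemma of Moser and Tardos~\cite{MT}. Suppose that bad events are determined by independent random variables. Suppose also that each has probability at most $p$, and shares a variable with at most $\Lambda$ events, itself included. If $ep\Lambda\le1$, then repeatedly resampling the variables of an occurring event avoids all bad events, after an expected number of steps linear in the number of events.

The next lemma uses the known technique of gradual rounding with the Local Lemma~\cite{LLRS,Feige}; see also~\cite{Harvey}. We include a proof of the form we need.

\begin{lemma}\label{lem:sparse}
Let $A$ be a $0/1$ matrix with at most $\Delta$ ones per column. Let $z\ge0$ be such that all entries of $Az$ are at most $R$, where $R,\Delta\ge1$, and let $\xi\in(0,1)$. In expected polynomial time we can find $z'\ge0$ with $\|Az'-Az\|_\infty\le\xi$ whose entries are multiples of $1/N$, where $N=O(R\xi^{-2}\log(2R\Delta/\xi))$.
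\end{lemma}
\begin{proof}
Take $N$ to be a power of two. First round $z$ down to multiples of $1/K$, for a polynomially large power of two $K\ge N$, changing each row by at most $\xi/2$.

While $K>N$, move each odd multiple of $1/K$ up or down by $1/K$, uniformly and independently, and then halve $K$. As long as all rows have value at most $2R$, each row involves at most $2RK$ moved entries. By Hoeffding's inequality, it changes by more than
\[
e_K=\sqrt{4R\ln(12RK\Delta)/K}
\]
with probability at most $1/(6RK\Delta)$. The Local Lemma applies with $\Lambda=2RK\Delta$, so we can ensure that no row changes by more than $e_K$.

The sum of $e_K$ over $K=2N,4N,\dots$ is $O(\sqrt{R\ln(2RN\Delta)/N})$, which is at most $\xi/2$ for $N$ as stated. In particular, the rows do stay below $2R$.
\end{proof}

In Step~2 we take $R=\alpha$ and $\Delta=4d+1$. Since $\xi\ge1/\alpha$ and $\alpha\ge\ln d$, this gives $N=O(\alpha^4)$. After rounding, each bin has total weight at most $1$, so Step~3 is well defined.

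\begin{lemma}\label{lem:heavy}
Step~3 ends in expected polynomial time and completes all heavy jobs on $kM$ hosts.
\end{lemma}
\begin{proof}
Fix a heavy job $j$, and let $c_{jt}$ be its coverage after rounding. Under independent draws, $j$ is absent from slot $t$ with probability at most $e^{-kc_{jt}}$, independently for different slots. A forced group has $c_{jt}\ge(1-2\xi)(1-5\eta)-\xi\ge1-6\eta$. It therefore misses its quota with probability at most $e^{-\alpha}$.

Consider an unforced group $G$. Its slots have $c_{jt}\le1-4\eta$, and by~\eqref{eq:group},
\[
\sum_{t\in G}c_{jt}\ge(1-2\xi)\mu-\xi\ge(1-\eta)\mu\ge(1-2\eta)q.
\]
Put $u_t=c_{jt}/(1-2\eta)$. Then $u_t\le1-2\eta$, $\sum_{t\in G}u_t\ge q$ and $kc_{jt}\ge\alpha u_t$. Let $X_t$ indicate that $j$ runs in slot $t$. Using $e^a-1\le ae^a$ and $e^{-2\alpha\eta}=\alpha^{-2}$, we get
\[
\E e^{-\alpha X_t}\le e^{-\alpha u_t}\bigl(1+e^{-\alpha}(e^{\alpha u_t}-1)\bigr)\le e^{-\alpha u_t}(1+u_t/\alpha)\le e^{-(\alpha-1/\alpha)u_t}.
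\]
By Markov's inequality and $q\le\alpha$,
\[
\Pr\Bigl[\sum_{t\in G}X_t\le q-1\Bigr]\le e^{\alpha(q-1)-(\alpha-1/\alpha)q}\le e^{1-\alpha}.
\]

A group of $j$ depends only on those bins of its slots that give positive weight to a configuration containing $j$. Its total coverage is at most $\alpha$, so there are at most $\alpha N$ such bins. A bin has at most $N$ configurations of positive weight, each with at most $2d$ heavy jobs. Hence at most $2dN$ groups depend on it, and we may take $\Lambda=2d\alpha N^2=O(d\alpha^9)$.

Finally, $e^\alpha=e^{c_0}d(\ln3d)^{10}$ and $\alpha\le(11+c_0)\ln3d$. So $e\cdot e^{1-\alpha}\Lambda\le1$ for sufficiently large $c_0$, and the Local Lemma applies.
\end{proof}

For the light jobs we use the rounding theorem of Karp et al.~\cite{KLR}. Suppose that in each column of a real matrix $A$, the positive entries sum to at most $\Delta$ and the negative entries sum to at least $-\Delta$. Then the entries of any vector $v$ can be rounded up or down to integers, in polynomial time, so that no entry of $Av$ increases by more than $\Delta$.

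\begin{lemma}\label{lem:light}
All light jobs can be scheduled on $16M$ hosts in polynomial time.
\end{lemma}
\begin{proof}
As in~\cite{SSS}, we give each light job $j$ a family of $p_j$ disjoint \emph{regions} in $\chi_j$, each with $\sum_tx_{jt}\ge\frac12$. Slots with $x_{jt}\ge\frac12$ form regions by themselves, and the other slots are grouped greedily. Each region has mass at most $1$, and less than $\frac12$ is left over. So at least $p_j$ regions are formed.

For each light job $j$, each slot $t$ in one of its regions, and each of the $16M$ hosts, introduce a variable of value $x_{jt}/(4M)$. The variables of a region sum to at least $2$. In each slot, the load on each resource of each host is at most $m'/(4M)\le\frac12$.

Let $A$ have a row for each of these loads. Let it also have a row for each region, with coefficient $-\frac12$ on the variables of that region. Since $\|\bar s_j\|_1\le\frac12$, the rounding theorem applies with $\Delta=\frac12$. After rounding, all loads are at most $1$, and every region has a variable equal to $1$. Choosing one such variable per region gives the schedule.
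\end{proof}

\begin{theorem}\label{thm:minr}
For every fixed $d\ge1$, there is an algorithm with expected polynomial running time that schedules any instance of {\em\MM} on at most $(\ln d+O(\ln\ln3d))\cdot\OPT$ hosts. The hidden constant is absolute.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:heavy} and~\ref{lem:light}, all jobs are completed on $(k+16)M\le(k+16)\OPT$ hosts.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Arora} S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.
\bibitem{BCS} N. Bansal, A. Caprara, M. Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{CCKR} G. C\u{a}linescu, A. Chakrabarti, H. Karloff, Y. Rabani. An improved approximation algorithm for resource allocation. \emph{ACM Trans. Algorithms} 7, 2011.
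\bibitem{CK} C. Chekuri, S. Khanna. On multidimensional packing problems. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{CMS} L. Chen, N. Megow, K. Schewior. The power of migration in online machine minimization. \emph{SPAA}, 2016.
\bibitem{EHR} A. Ene, S. Har-Peled, B. Raichel. Geometric packing under nonuniform constraints. \emph{SIAM J. Comput.} 46, 2017.
\bibitem{ER} P. Erd\H{o}s, R. Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35, 1960.
\bibitem{Feige} U. Feige. On allocations that maximize fairness. \emph{SODA}, 2008.
\bibitem{FGMS} L. Fleischer, M. Goemans, V. Mirrokni, M. Sviridenko. Tight approximation algorithms for maximum separable assignment problems. \emph{Math. Oper. Res.} 36, 2011.
\bibitem{FN} A. Freund, J. Naor. Approximating the advertisement placement problem. \emph{J. Scheduling} 7, 2004.
\bibitem{GMW} F. Grandoni, T. M\"omke, A. Wiese. A PTAS for unsplittable flow on a path. \emph{STOC}, 2022.
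\bibitem{Harvey} N. Harvey. A note on the discrepancy of matrices with bounded row and column sums. arXiv:1307.2159.
\bibitem{Horn} W. Horn. Some simple scheduling algorithms. \emph{Naval Res. Logist. Quart.} 21, 1974.
\bibitem{IMPS} S. Im, B. Moseley, K. Pruhs, C. Stein. An $O(\log\log m)$-competitive algorithm for online machine minimization. \emph{RTSS}, 2017.
\bibitem{KK26} G. Karakostas, S. Kolliopoulos. The benefit of migration in throughput maximization on unrelated machines and under restricted assignment. arXiv:2611.27918.
\bibitem{KK82} N. Karmarkar, R. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. \emph{FOCS}, 1982.
\bibitem{KLR} R. Karp, F. Leighton, R. Rivest, C. Thompson, U. Vazirani, V. Vazirani. Global wire routing in two-dimensional arrays. \emph{Algorithmica} 2, 1987.
\bibitem{KMS} A. Kulik, M. Mnich, H. Shachnai. Improved approximations for vector bin packing via iterative randomized rounding. \emph{FOCS}, 2023.
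\bibitem{LL} C. C. Lee, D. T. Lee. A simple on-line bin-packing algorithm. \emph{J. ACM} 32, 1985.
\bibitem{LLRS} T. Leighton, C.-J. Lu, S. Rao, A. Srinivasan. New algorithmic aspects of the local lemma with applications to routing and partitioning. \emph{SIAM J. Comput.} 31, 2001.
\bibitem{MZ} N. Megow, B. Zondervan. The power of migration on identical machines is two. arXiv:2611.12034.
\bibitem{MT} R. Moser, G. Tardos. A constructive proof of the general Lov\'asz Local Lemma. \emph{J. ACM} 57, 2010.
\bibitem{San} S. Sandeep. Almost optimal inapproximability of multidimensional packing problems. \emph{FOCS}, 2021.
\bibitem{SSS} K. Sarpatwar, B. Schieber, H. Shachnai. The preemptive resource allocation problem. \emph{FSTTCS}, 2019. Theorem numbers refer to arXiv:1811.07413.
\bibitem{ST} D. Shmoys, \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Programming} 62, 1993.
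\end{thebibliography}

\end{document}
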